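\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Pe}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}

\title{Mean-convex hulls and prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mean-convex hull of $\Omega\subset\R^n$ is the smallest set containing $\Omega$ which encloses every minimal hypersurface whose boundary it encloses. Using a discrete mean curvature flow with obstacle, Spadaro proved that for $n\leq 7$ the hull of a compact $C^{1,1}$ domain is a mean-convex $C^{1,1}$ domain whose boundary is minimal away from $\Omega$. Is the flow needed? We show that it is not, and give a short proof based on a single prescribed mean curvature problem.
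\end{abstract}

\maketitle

\section{Introduction}
A minimal hypersurface cannot touch the boundary of a strictly mean-convex domain from the inside. This information is only \textit{local}. Spadaro \cite{Sp1} found a mean-convex topological ball in $\R^3$ and a Jordan curve on its boundary whose least area disk leaves the ball, although by Meeks and Yau \cite{MeYa} another minimal disk stays inside. He therefore called $\Theta\subset\R^n$ a \textit{global barrier} if it contains every minimal hypersurface $\Sigma$ with $\de\Sigma\subset\Theta$, and he introduced the \textit{mean-convex hull}
\[
\Omega^{mc}:=\bigcap\big\{\Theta\;:\;\Theta\supset\Omega \text{ is a global barrier}\big\}.
\]
We comment briefly on this definition.
\begin{enumerate}
\item A minimal hypersurface is here a bounded, smooth, embedded hypersurface $\Sigma$ with zero mean curvature, and $\de\Sigma:=\bar\Sigma\setminus\Sigma$ may be irregular. Admitting immersed or singular hypersurfaces changes neither the hull nor the proof (Remark~\ref{r.class}).
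\item Closed balls are global barriers, since $\Delta_\Sigma|x-x_0|^2=2(n-1)>0$ prevents $|x-x_0|$ from having a maximum on $\Sigma$. Hence bounded sets have bounded hulls, and $\de\Sigma=\emptyset$ forces $\Sigma=\emptyset$.
\item An intersection of global barriers is a global barrier, so $\Omega^{mc}$ is the least one containing $\Omega$. It is not known in advance to be closed.
\end{enumerate}

Our purpose is to give a short proof of the main result of \cite{Sp1}.

\begin{theorem}[Spadaro]\label{t.main}
Let $2\leq n\leq 7$ and let $\Omega\subset\R^n$ be a compact set with $C^{1,1}$ boundary. Then $\Omega^{mc}$ is compact, has $C^{1,1}$ boundary and is mean-convex. Furthermore, $\de\Omega^{mc}\setminus\Omega$ is a minimal hypersurface whose boundary lies in $\Omega$.
\end{theorem}

The proof in \cite{Sp1} and its extension to higher dimensions in \cite{Sp2}, where a singular set is allowed, rely on an obstacle version of the scheme of Almgren, Taylor and Wang \cite{ATW}. We know of no other proof. Mercier \cite{Me} uses the theorem to compare the hull with the limit of a level set flow. Recently Topping \cite{To} and Fogagnolo and Mazzieri \cite{FoMa} have applied it to obtain sharp inequalities for the total mean curvature of surfaces.

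\subsection{Heuristics of the proof}
In \cite{Sp1} a candidate for the hull is built by shrinking a large convex set onto $\Omega$, and it is then shown to be the least barrier. We start instead from the set $K:=\Omega^{mc}$ itself. However irregular it may be, its distance function is Lipschitz and can serve as the datum of a variational problem. We minimize
\[
\Pe(E)-\int_E g,
\]
where the weight $g\geq0$ is large on $K$, and is positive exactly at the points closer than $\eps$ to $K$ or closer than $2\eps$ to $\Omega$. A minimizer $E$ is a $C^2$ domain containing $K$, and its boundary has mean curvature $g$.

The key observation is that $\de E$ is strictly mean-convex wherever it is closer than $\eps$ to $K$. Because of this, the points of $K$ at distance at least $\eps$ from $\de E$ form again a global barrier containing $\Omega$. But $K$ is the least such barrier, so $\de E$ never comes closer than $\eps$ to $K$. Consequently $\de E$ is a stable minimal hypersurface outside the $2\eps$-neighborhood of $\Omega$, and it remains to let $\eps\to0$.

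\subsection{Overview}
In \S~\ref{s.prelim} we collect two elementary lemmas and the classical theorems we quote. The sets $E$ are constructed in \S~\ref{s.approx}, and Theorem~\ref{t.main} is deduced in \S~\ref{s.hull}. Appendix~\ref{a.obstacle} recalls the proof of the standard $C^{1,1}$ estimate for the obstacle problem.

No result of \cite{Sp1,Sp2} is used. The discrete flow disappears, along with its distance estimate, its maximal solutions and their comparison principle. One limit replaces the three successive limits in time, time step and thickness of the obstacle. We need no uniform bound on second fundamental forms up to the obstacle, and no proof that the limit is a barrier. The one classical tool we add is Allard's theory of varifolds, which handles the contact points from a bound on the mean curvature alone.

\subsection{Related arguments}
Four ideas come from \cite{Sp1}: thickening the obstacle, translating a minimal hypersurface until it touches, combining minimizing hulls with the Schoen--Simon estimates, and filling a set by hyperplane sections. Replacing an obstacle by a volume term is a classical device, see Barozzi and Massari \cite{BaMa}. Prescribed mean curvature problems are used to approximate mean-convex sets by Gromov \cite{Gr}, Wang \cite[Appendix~B]{Wa}, and Choi, Du, Park and Youn \cite[Lemma~5.1]{CDPY}. In a similar spirit, Ilmanen, Sternberg and Ziemer \cite{ISZ} prove regularity of viscosity minimal surfaces through auxiliary obstacle problems. The idea that a contact point is regular because its tangent cones lie in a half-space goes back to Miranda \cite{Mi}.

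\section{Mean curvature and minimizing hulls}\label{s.prelim}
From now on $2\leq n\leq7$. A closed set $E$ has $C^2$ (or $C^{1,1}$) boundary if near each boundary point it is, in suitable coordinates, the subgraph of a function of that class. We write $H_{\de E}$ for the tangential divergence of the outer unit normal, so that a ball of radius $r$ has $H=(n-1)/r$. The set $E$ is \textit{mean-convex} if $H_{\de E}\geq0$ almost everywhere. Balls $B_r(x)$ are open, $\omega_k$ is the volume of the unit ball of $\R^k$, and $d_L:=\dist(\cdot,L)$.

\subsection{Comparison at nearest points}
We use the maximum principle in the following elementary form.

\begin{lemma}\label{l.touch}
Let $L\subset E$ be compact sets, with $\de E\in C^2$, and let $x\in L$ and $y\in\de E$ satisfy $|x-y|=\dist(L,\de E)$. If $L$ contains a smooth hypersurface $N$ through $x$, then $H_{\de E}(y)\leq|\vec H_N(x)|$.
\end{lemma}

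\begin{proof}
Every closed ball of radius $|x-y|$ centered in $L$ lies in $E$. Hence $N+y-x$ lies in $E$ and is tangent to $\de E$ at $y$. Over the common tangent plane, write $E$ locally as the subgraph of $u$, and $N+y-x$ as the graph of $v\leq u$. At the point of contact, $H_{\de E}(y)=-\Delta u\leq-\Delta v\leq|\vec H_N(x)|$.
\end{proof}

\subsection{Minimizing hulls}
For Caccioppoli sets we refer to \cite{Mag}. Besides compactness and lower semicontinuity in $L^1$, we use that intersecting a bounded set with a ball does not increase its perimeter, and that
\begin{equation}\label{e.submod}
\Pe(E\cup F)+\Pe(E\cap F)\leq\Pe(E)+\Pe(F).
\end{equation}
Following \cite{HuIl}, a bounded set $E$ is a \textit{minimizing hull} if $\Pe(E)\leq\Pe(F)$ for all bounded Caccioppoli sets $F\supset E$.

\begin{lemma}\label{l.hull}
Let $E$ be a compact minimizing hull with $C^2$ boundary.
\begin{itemize}
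\item[(i)] For every bounded convex open set $Z$, $\cH^{n-1}(\de E\cap Z)\leq\cH^{n-1}(\de Z\setminus E)$.
\item[(ii)] If $H_{\de E}=0$ on a relatively open set $M\subset\de E$, then $M$ is stable, that is,
\[
Q(\ph):=\int_M|\nabla\ph|^2-|A_M|^2\ph^2\geq0\qquad\forall\;\ph\in C_c^\infty(M),
\]
where $A_M$ is the second fundamental form.
\end{itemize}
\end{lemma}

\begin{proof}
The boundary of $E\cup Z$ is contained in $(\de E\setminus Z)\cup(\de Z\setminus E)$, so (i) follows from $\Pe(E)\leq\Pe(E\cup Z)$. In (ii), $M$ is smooth by elliptic regularity and $Q$ is its second variation of area. Normal variations with speed $\ph\geq0$ enlarge $E$, so $Q(\ph)\geq0$ for such $\ph$, and by approximation for all compactly supported Lipschitz $\ph\geq0$. In general, $Q(\ph)=Q(|\ph|)\geq0$.
\end{proof}

\subsection{Classical regularity results}
We quote three theorems. The first is due to Massari \cite{Mas}; see \cite[Theorems~21.8 and 28.1]{Mag} for the $C^{1,\alpha}$ regularity, which Schauder theory improves to $C^2$.

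\begin{theorem}\label{t.massari}
Let $g:\R^n\to\R$ be Lipschitz with compact support, and let $E$ minimize $\Pe(E)-\int_Eg$ among bounded Caccioppoli sets. Then, after a change on a null set, $E$ is compact, $\de E\in C^2$ and $H_{\de E}=g$ on $\de E$.
\end{theorem}

\begin{theorem}[Schoen \& Simon \cite{SS}]\label{t.ss}
Let $M_j$ be two-sided, embedded, stable minimal hypersurfaces with uniformly bounded areas, relatively closed in an open set $U\subset\R^n$. Then a subsequence converges locally smoothly in $U$, possibly with multiplicity, to a relatively closed, embedded minimal hypersurface (which may be empty).
\end{theorem}

These two theorems are the only places where $n\leq7$ is needed. The third collects basic facts on varifolds, see \cite[\S\S~17, 19, 24, 42]{Si}. We denote by $\mu_V$ the weight measure of a varifold $V$.

\begin{theorem}[Allard \cite{Al}]\label{t.allard}
Let $M_j\subset\R^n$ be compact $C^2$ hypersurfaces without boundary, with uniformly bounded areas and mean curvatures, converging to a compact set $S$ in the Hausdorff distance.
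\begin{itemize}
\item[(i)] A subsequence converges to an integral varifold $V$ with bounded generalized mean curvature and support $S$.
\item[(ii)] At each $p\in S$ the density $\theta(p):=\lim_{\rho\to0}\mu_V(B_\rho(p))/(\omega_{n-1}\rho^{n-1})$ exists. A sequence of blow-ups of $V$ at $p$ converges to a stationary integral cone $W$, and $\mu_W(B_1)=\omega_{n-1}\theta(p)$.
\item[(iii)] If $p\in S$ and $\theta(p)\leq1$, then near $p$ the varifold $V$ is an embedded $C^{1,\alpha}$ hypersurface with multiplicity one, for some $\alpha\in(0,1)$.
\end{itemize}
\end{theorem}

Finally, we need the following well-known fact, which is proved in Appendix~\ref{a.obstacle}. Set $a(\xi):=\xi/\sqrt{1+|\xi|^2}$.

\begin{lemma}\label{l.obstacle}
Let $u\in C^{1,\alpha}$ and $\psi\in C^{1,1}$ be defined near $0\in\R^{n-1}$, with $u\geq\psi$ and $u(0)=\psi(0)$. Assume that $\dv a(\nabla u)=f\in L^\infty$ weakly, and that $u$ is a smooth solution of $\dv a(\nabla u)=0$ in $\{u>\psi\}$. Then $u\in C^{1,1}$ near $0$.
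\end{lemma}

\section{Approximation from outside}\label{s.approx}
Let $\Omega\neq\emptyset$ be as in Theorem~\ref{t.main} and set $K:=\Omega^{mc}$. Since $\de\Omega\in C^{1,1}$, there is $r>0$ such that each point of $\de\Omega$ lies on the boundary of a ball of radius $r$ contained in $\Omega$. Since $K$ is bounded, we can fix $R$ with $\{d_K\leq2\}\subset B_R$.

\begin{proposition}\label{p.approx}
For every $\eps\in(0,1)$ there is a compact minimizing hull $E\subset\bar B_R$ with $C^2$ boundary such that:
\begin{itemize}
\item[(i)] $K\subset\inte E$;
\item[(ii)] $H_{\de E}=0$ on $\de E\cap\{d_\Omega>2\eps\}$;
\item[(iii)] $0\leq H_{\de E}\leq(n-1)/r$ on $\de E$.
\end{itemize}
\end{proposition}

\begin{proof}
Define
\[
g:=\frac{4n}{\eps^2}\,\max\big\{\eps-d_K,\;2\eps-d_\Omega,\;0\big\},
\qquad
\cG(F):=\Pe(F)-\int_Fg .
\]
The function $g$ is Lipschitz and supported in $B_R$. By the direct method, $\cG$ has a minimizer $E$ among the subsets of $\bar B_R$. As $\cG(F\cap B_R)\leq\cG(F)$, the set $E$ minimizes among all bounded sets. By Theorem~\ref{t.massari} we may take $E$ compact, with $\de E\in C^2$ and $H_{\de E}=g$. For every bounded Caccioppoli set $F\supset E$, minimality gives
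\begin{equation}\label{e.outward}
0\leq\int_{F\setminus E}g\leq\Pe(F)-\Pe(E),
\end{equation}
so $E$ is a minimizing hull.

\smallskip
\textit{Proof of} (i). Let $x_0\in K\cup\{d_\Omega\leq\eps\}$ and $B:=B_{\eps/2}(x_0)$, so that $g>2n/\eps$ in $B$. The divergence theorem for the field $x-x_0$ gives $\Pe(F)\geq(2n/\eps)|F|$ for $F\subset B$, with equality for $F=B$. By \eqref{e.outward} and \eqref{e.submod},
\[
\int_{B\setminus E}g\leq\Pe(E\cup B)-\Pe(E)\leq\Pe(B)-\Pe(E\cap B)\leq\frac{2n}{\eps}\,|B\setminus E|.
\]
Hence the open set $B\setminus E$ has measure zero, and so it is empty. This proves
\begin{equation}\label{e.inside}
K\cup\{d_\Omega\leq\eps\}\subset\inte E.
\end{equation}

\smallskip
\textit{Proof of} (ii). By \eqref{e.inside}, the set
\[
\Theta:=\big\{x\in K\;:\;\dist(x,\de E)\geq\eps\big\}
\]
contains $\Omega$. We claim that it is a global barrier. Let $\Sigma\neq\emptyset$ be a minimal hypersurface with $\de\Sigma\subset\Theta$. Since $K$ is a global barrier, $\bar\Sigma\subset K\subset E$. Choose $x\in\bar\Sigma$ and $y\in\de E$ at least distance from each other, and suppose that $|x-y|<\eps$. Then $x\notin\Theta$, so $x\in\Sigma$, and Lemma~\ref{l.touch} with $L=\bar\Sigma$ gives $H_{\de E}(y)\leq0$. On the other hand $d_K(y)<\eps$, so $H_{\de E}(y)=g(y)>0$. This contradiction shows that $\Sigma\subset\Theta$, as claimed.

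Since $K$ is the least global barrier containing $\Omega$, we conclude that $\Theta=K$. In other words $d_K\geq\eps$ on $\de E$, and therefore
\begin{equation}\label{e.H}
H_{\de E}=\frac{4n}{\eps^2}\,\max\{2\eps-d_\Omega,\,0\}\quad\text{on }\de E.
\end{equation}
This implies (ii).

\smallskip
\textit{Proof of} (iii). Choose $x\in\Omega$ and $y\in\de E$ at least distance from each other. By \eqref{e.H}, $H_{\de E}$ is nonnegative and attains its maximum at $y$. The point $x$ belongs to $\de\Omega$, hence to a sphere $N\subset\Omega$ of radius $r$. Lemma~\ref{l.touch} with $L=\Omega$ gives $H_{\de E}(y)\leq(n-1)/r$.
\end{proof}

\section{Regularity of the least barrier}\label{s.hull}
We now prove Theorem~\ref{t.main}. Take $\eps_j\to0$ and let $E_j$ be the corresponding sets of Proposition~\ref{p.approx}. The areas of $\de E_j$ are uniformly bounded, by Lemma~\ref{l.hull}~(i) with $Z=B_{2R}$. Along a subsequence, $E_j$ and $\de E_j$ converge in the Hausdorff distance to compact sets $E_\infty$ and $S$ respectively.

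\subsection{Step 1: the limit is the hull}
For each $t>0$ and all large $j$, the hypersurface $\de E_j\cap\{d_\Omega>t\}$ is minimal and stable, by Proposition~\ref{p.approx}~(ii) and Lemma~\ref{l.hull}~(ii). Theorem~\ref{t.ss} then shows that $S\setminus\Omega$ is a minimal hypersurface. Its boundary lies in $\Omega$, because $S$ is closed. As $K$ is a global barrier containing $\Omega$, we get $S\subset K$.

The set $E_\infty\setminus S$ is open. Indeed, for large $j$ a small ball around any of its points meets $E_j$ and misses $\de E_j$, so it lies in $E_j$, and hence in $E_\infty$. Every hyperplane section of $E_\infty\setminus S$ is thus a minimal hypersurface with boundary in $S\subset K$, and so it lies in $K$. Therefore $E_\infty\subset K$.

Conversely, $K\subset\inte E_j$ gives $K\subset E_\infty$ and $S\cap\inte K=\emptyset$. Since $E_\infty\setminus S$ is open, we conclude that
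\[
K=E_\infty\qquad\text{and}\qquad\de K=S.
\]
In particular $K$ is compact, and $\de K\setminus\Omega$ is a minimal hypersurface with boundary in $\Omega$.

\subsection{Step 2: density at the contact points}
By Proposition~\ref{p.approx}~(iii), Theorem~\ref{t.allard} applies to $\de E_j$. Let $V$ be the limit varifold; its support is $\de K$. We claim that $\theta(p)\leq1$ at every $p\in\de K\cap\Omega$.

Such a point belongs to $\de\Omega$. Choose coordinates $x=(x',x_n)$ with $p=0$ and $\bar B_r(-re_n)\subset\Omega$, and let $W$ be a tangent cone to $V$ at $0$. Since $\de K$ misses $B_r(-re_n)$, the cone is supported in $\{x_n\geq0\}$. We test its stationarity with $X:=(1-|x|^2)_+^2\,e_n$. The position vector is tangent to a cone almost everywhere, so
\[
0=\int\dv_WX\,d\mu_W=-4\int(1-|x|^2)_+\,x_n\,d\mu_W .
\]
Hence, inside $B_1$, the measure $\mu_W$ is concentrated on $\{x_n=0\}$.

Now fix $\delta>0$ and let $Z:=\{|x'|<1,\ |x_n|<\delta\}$. For small $\rho>0$ the bottom face of the cylinder $\rho Z$ lies in $B_r(-re_n)$, and thus in every $E_j$. By Lemma~\ref{l.hull}~(i), the area of $\de E_j$ in $\rho Z$ is at most that of the top and lateral faces:
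\[
\cH^{n-1}(\de E_j\cap\rho Z)\leq\big(1+2(n-1)\delta\big)\,\omega_{n-1}\,\rho^{n-1}.
\]
Since $Z$ is open, this bound is preserved when we let $j\to\infty$ and then blow up. Thus
\[
\omega_{n-1}\,\theta(0)=\mu_W(B_1)\leq\mu_W(Z)\leq\big(1+2(n-1)\delta\big)\,\omega_{n-1},
\]
and the claim follows as $\delta\to0$.

By Theorem~\ref{t.allard}~(iii) and Step 1, $\de K$ is a compact embedded $C^{1,\alpha}$ hypersurface, and $V$ has multiplicity one near $\de K\cap\Omega$.

\subsection{Step 3: the hull lies on one side of its boundary}
Each $x\in\de K$ has a neighborhood which $\de K$ cuts into two connected open pieces. Each piece is either contained in $K$ or disjoint from it, and the number $k(x)$ of pieces contained in $K$ is locally constant on $\de K$. It is never $2$, because $x\notin\inte K$. It is not $0$ if $x\in\Omega$, because $\Omega$ is the closure of its interior. So $\{k=0\}$ is a compact and relatively open subset of $\de K\setminus\Omega$, that is, a minimal hypersurface with empty boundary. It must be empty, and $k\equiv1$.

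\subsection{Step 4: $C^{1,1}$ regularity}
Only the points $p\in\de K\cap\Omega$ remain to be considered. In the coordinates of Step 2, both $\de K$ and $\de\Omega$ are tangent to $\{x_n=0\}$ at $0$, as they miss $B_r(-re_n)$. Hence, near $0$,
\[
K=\{x_n\leq u(x')\}\qquad\text{and}\qquad\Omega=\{x_n\leq\psi(x')\},
\]
with $u\in C^{1,\alpha}$, $\psi\in C^{1,1}$, $u\geq\psi$ and $u(0)=\psi(0)$. Near $0$, the varifold $V$ is the graph of $u$ with multiplicity one, and it has bounded mean curvature. Testing its first variation with vertical fields gives
\[
\Big|\int a(\nabla u)\cdot\nabla\ph\Big|\leq C\int|\ph|
\]
for all smooth $\ph$ supported near $0$, so that $\dv a(\nabla u)\in L^\infty$. Over $\{u>\psi\}$ the graph is smooth and minimal by Step 1. Lemma~\ref{l.obstacle} yields $u\in C^{1,1}$ near $0$.

\subsection{Step 5: mean-convexity}
Let $F\supset K$ be a bounded Caccioppoli set. Since $E_j$ is a minimizing hull, \eqref{e.submod} gives
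\[
\Pe(E_j\cap F)\leq\Pe(F)+\Pe(E_j)-\Pe(E_j\cup F)\leq\Pe(F).
\]
The sets $E_j$ contain the compact set $K$ and converge to it in the Hausdorff distance, so $E_j\cap F\to K$ in $L^1$. By lower semicontinuity, $\Pe(K)\leq\Pe(F)$. Thus the first variation of the area of $\de K$ is nonnegative under outward variations, which means that $H_{\de K}\geq0$ almost everywhere. This completes the proof of Theorem~\ref{t.main}.\qed

\begin{remark}\label{r.class}
An arbitrary minimal hypersurface $\Sigma$ appears only twice: in showing that balls are barriers, and in Proposition~\ref{p.approx}~(ii). Both times we use only that a translate of $\Sigma$ lying in a $C^2$ domain cannot touch its boundary at a point where $H>0$. This remains true for immersed minimal hypersurfaces and for supports of stationary varifolds \cite[Theorem~1]{Wh}, so the proof applies unchanged if barriers are defined with these larger classes. The hull is also the same (compare \cite[Remark~2.5]{To}). Indeed, Step 1 exhibits it as the union of $\Omega$, an embedded minimal hypersurface $M$ with boundary in $\Omega$, and flat hypersurfaces with boundary in $\Omega\cup M$.
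\end{remark}

\begin{remark}
The regularity of $\de\Omega$ plays no role in Proposition~\ref{p.approx}~(i), (ii) or in Step 1. So, for an arbitrary compact set $\Omega\subset\R^n$ with $2\leq n\leq7$, the hull is compact and $\de\Omega^{mc}\setminus\Omega$ is a smooth minimal hypersurface.
\end{remark}

\appendix

\section{Regularity for the obstacle problem}\label{a.obstacle}
We follow the usual argument based on the Harnack inequality, see Caffarelli \cite{Ca}.

\begin{proof}[Proof of Lemma~\ref{l.obstacle}]
If $n=2$, then $a(u')$ is Lipschitz and so is $u'$. In general, let $\ell_x$ be the first order Taylor polynomial of $u$ at $x$. It suffices to prove that
\begin{equation}\label{e.taylor}
|u(y)-\ell_x(y)|\leq C\,|y-x|^2\qquad\text{for all $x,y$ near $0$.}
\end{equation}
Indeed, comparing $\ell_x$ and $\ell_y$ on $B_{|x-y|}(x)$ then gives $|\nabla u(x)-\nabla u(y)|\leq C|x-y|$.

First let $z$ be a point near $0$ with $u(z)=\psi(z)$. Then $\ell_z$ is also the Taylor polynomial of $\psi$. Hence $w:=u-\ell_z+C_0\rho^2\geq0$ in $B_{4\rho}(z)$ for all small $\rho$, with $C_0$ depending only on $\psi$. Moreover,
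\[
\dv(b\,\nabla w)=f,\qquad\text{where}\quad b:=\int_0^1Da(\nabla\ell_z+t\,\nabla w)\,dt .
\]
The matrix $b$ is bounded and uniformly elliptic, because $\nabla u$ is bounded. The Harnack inequality \cite[Theorems~8.17 and 8.18]{GT} gives
\[
\sup_{B_\rho(z)}w\leq C\big(w(z)+\rho^2\|f\|_{L^\infty}\big)\leq C\rho^2,
\]
which proves \eqref{e.taylor} for $x=z$.

Next let $u(x)>\psi(x)$. Let $z$ be a point of $\{u=\psi\}$ nearest to $x$, and set $\rho:=|x-z|\leq|x|$ and $v:=u-\ell_z$. In $B_\rho(x)$ we have $|v|\leq C\rho^2$ by the first case, and $v$ solves the uniformly elliptic equation $Da(\nabla u):D^2v=0$, whose coefficients are bounded in $C^{0,\alpha}$. The interior Schauder estimates \cite[Theorem~6.2]{GT} give
\[
|\nabla v|\leq C\rho\quad\text{and}\quad|D^2v|\leq C\qquad\text{in }B_{\rho/2}(x).
\]
This proves \eqref{e.taylor} when $|y-x|<\rho/2$. When $|y-x|\geq\rho/2$, we have $|y-z|\leq3|y-x|$, and each term on the right-hand side of
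\[
u(y)-\ell_x(y)=v(y)-v(x)-\nabla v(x)\cdot(y-x)
\]
is bounded by $C|y-x|^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} W.~K. Allard. On the first variation of a varifold. \textit{Ann. of Math. (2)}, 95:417--491, 1972.

\bibitem{ATW} F.~Almgren, J.~E. Taylor, and L.~Wang. Curvature-driven flows: a variational approach. \textit{SIAM J. Control Optim.}, 31:387--438, 1993.

\bibitem{BaMa} E.~Barozzi and U.~Massari. Regularity of minimal boundaries with obstacles. \textit{Rend. Sem. Mat. Univ. Padova}, 66:129--135, 1982.

\bibitem{Ca} L.~A. Caffarelli. The obstacle problem revisited. \textit{J. Fourier Anal. Appl.}, 4:383--402, 1998.

\bibitem{CDPY} B.~Choi, W.~Du, S.~C. Park, and J.~Youn. Sharp dynamical isoperimetric principle for mean curvature flow. arXiv:2610.10461, 2026.

\bibitem{FoMa} M.~Fogagnolo and L.~Mazzieri. A sharp total mean curvature inequality in $\R^3$. arXiv:2612.06586, 2026.

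\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \textit{Elliptic partial differential equations of second order}. Springer, second edition, 1983.

\bibitem{Gr} M.~Gromov. Plateau--Stein manifolds. \textit{Cent. Eur. J. Math.}, 12:923--951, 2014.

\bibitem{HuIl} G.~Huisken and T.~Ilmanen. The inverse mean curvature flow and the Riemannian Penrose inequality. \textit{J. Differential Geom.}, 59:353--437, 2001.

\bibitem{ISZ} T.~Ilmanen, P.~Sternberg, and W.~P. Ziemer. Equilibrium solutions to generalized motion by mean curvature. \textit{J. Geom. Anal.}, 8:845--858, 1998.

\bibitem{Mag} F.~Maggi. \textit{Sets of finite perimeter and geometric variational problems}. Cambridge University Press, 2012.

\bibitem{Mas} U.~Massari. Esistenza e regolarit\`a delle ipersuperfici di curvatura media assegnata in $\R^n$. \textit{Arch. Rational Mech. Anal.}, 55:357--382, 1974.

\bibitem{MeYa} W.~H. Meeks, III and S.-T. Yau. The existence of embedded minimal surfaces and the problem of uniqueness. \textit{Math. Z.}, 179:151--168, 1982.

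\bibitem{Me} G.~Mercier. Mean curvature flow with obstacles: a viscosity approach. arXiv:1409.7657, 2014.

\bibitem{Mi} M.~Miranda. Frontiere minimali con ostacoli. \textit{Ann. Univ. Ferrara Sez. VII}, 16:29--37, 1971.

\bibitem{SS} R.~Schoen and L.~Simon. Regularity of stable minimal hypersurfaces. \textit{Comm. Pure Appl. Math.}, 34:741--797, 1981.

\bibitem{Si} L.~Simon. \textit{Lectures on geometric measure theory}. Australian National University, Canberra, 1983.

\bibitem{Sp1} E.~Spadaro. Mean-convex sets and minimal barriers. arXiv:1112.4288, 2011.

\bibitem{Sp2} E.~Spadaro. Mean-convex sets and minimal barriers. \textit{Matematiche (Catania)}, 75(1):353--375, 2020.

\bibitem{To} P.~M. Topping. Sharp diameter estimates via integral geometry. arXiv:2610.34367, 2026.

\bibitem{Wa} Z.~Wang. Mean convex smoothing of mean convex cones. arXiv:2202.07851, 2022.

\bibitem{Wh} B.~White. The maximum principle for minimal varieties of arbitrary codimension. \textit{Comm. Anal. Geom.}, 18:421--432, 2010.

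\end{thebibliography}

\end{document}
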